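\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\bbZ{\mathbb{Z}}
\def\I{{\rm i}}
\def\SL{\mathrm{SL}_2(\bbZ)}
\def\Im{\mathrm{Im}\,}

\title{Less ado about Mathieu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gannon proved that the class functions attached to the K3 elliptic genus by Mathieu Moonshine are characters of $M_{24}$, as Eguchi, Ooguri and Tachikawa had predicted. We give a short proof of his theorem. For integrality, we apply Sturm's bound directly to inner products over nilpotent subgroups, so that no congruences have to be found. For positivity, we estimate a single Cauchy integral; Rademacher series, Kloosterman sums and binary quadratic forms do not appear. The evenness of the multiplicities follows in the same way as integrality. Like the original proof, ours starts from a published computation of the initial coefficients, but it needs fewer of them.
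\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

When the elliptic genus of a K3 surface is expanded in $N=4$ superconformal characters, the massive ones occur with multiplicities $90,462,1540,4554,\ldots$. Eguchi, Ooguri and Tachikawa \cite{EOT} recognised these numbers as dimensions of representations of the Mathieu group $M_{24}$. Cheng \cite{Ch}, Gaberdiel, Hohenegger and Volpato \cite{GHV1,GHV2}, and Eguchi and Hikami \cite{EH} then found a twined genus for every element of the group. The coefficients of these genera form a sequence of class functions $H_n$, whose definition is recalled in Section 2. The conjecture about them was settled by Gannon \cite{Ga}.

\medskip\noindent\textbf{Theorem A.} \textit{For every $n\ge1$, the class function $H_n$ is the character of a representation of $M_{24}$.}\medskip

Our purpose is to give a simpler proof. We keep Gannon's division of the problem: first the multiplicities of the irreducible characters in $H_n$ are shown to be integers, and then they are shown to be nonnegative.

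For integrality, \cite{Ga} uses Thompson's refinement of Brauer's theorem, as Atkin, Fong and Smith \cite{Sm} had done for the Monster. This attaches a system of congruences to each of 22 pairs consisting of a prime and a conjugacy class. The systems are extracted from the character table and verified by Sturm's theorem. We use the same two theorems, of Brauer and Sturm, but never write down a congruence. All we need to know is that on a nilpotent subgroup of $M_{24}$ the relevant modular forms have a common level with Sturm bound at most 48. The device of applying Sturm's bound to a generating series of multiplicities is taken from the proof of evenness in \cite{Ga}, where it is used on the whole group.

Positivity is the long part of \cite{Ga}, and it is where most is saved. One must show that $H_n(1)$ dominates all other $H_n(g)$ from an explicit point on. Gannon starts from the Rademacher series of Cheng and Duncan \cite{CD}, which converge only conditionally. To bound their tails he rewrites generalised Kloosterman sums as sums over binary quadratic forms, and extends a method of Hooley, using estimates for incomplete Kloosterman sums and for class numbers. The later proofs of Umbral Moonshine \cite{DGO} and Thompson Moonshine \cite{GM} follow his method, and we know of no earlier proof of Theorem A that avoids it.

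We make no use of an exact formula. Instead we integrate the generating function of the $H_n(g)$ along the line $\Im\tau=1/(2K)$, where $K=\sqrt{8n-1}$. Outside the disc $|\tau|\le1/K$ a crude bound suffices. Inside it we apply the maximum principle at the cusp $0$, where only $g=1$ produces a pole. The outcome (Theorem 3) is that for $n>288$
\[
\Big|H_n(g)-\delta_g\,\frac8K\cosh\frac{\pi K}2\Big|\le1000\,K^2e^{\pi K/4},
\]
where $\delta_g$ is $1$ if $g=1$ and $0$ otherwise. This is the circle method of Hardy and Ramanujan \cite{HR} with one major arc, as used by Wright \cite{Wr}. The orders of growth were known \cite{EH,CD}; the point is how cheaply they can be made explicit.

A small addition to the integrality argument recovers Gannon's evenness theorem too. It is not needed for Theorem A.

\medskip\noindent\textbf{Theorem B.} \textit{For every $n\ge1$ there is a character $\chi$ of $M_{24}$ with $H_n=\chi+\overline\chi$.}\medskip

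Both proofs of Theorem A rest on a finite computation, published in \cite{GHV2} for $n\le500$. Gannon needs it for $n<390$, and we need it for $n\le288$. We quote this computation and have not repeated it. No result proved in \cite{Ga} or \cite{CD} is used below.

\section{The class functions $H_n$: Review}

Write $G=M_{24}$, so that $|G|=244\,823\,040$. The order of each element of $G$ divides one of $8,10,11,12,14,15,21,23$ \cite{Atl}. Let $w_g$ be the number of fixed points of $g$ among the 24 letters; this is a character of $G$.

Put $q=e^{2\pi\I\tau}$ and $\eta=q^{1/24}\prod_{k\ge1}(1-q^k)$, and abbreviate $\eta(d\tau)$ to $\eta_d$. With $E_2=1-24\sum_{k\ge1}\sigma_1(k)q^k$, let
\begin{equation}\label{Lambda}
\Lambda_d=\frac d{24}\big(dE_2(d\tau)-E_2(\tau)\big)=\frac{d(d-1)}{24}+d\sum_{k\ge1}\sigma_1(k)\big(q^k-dq^{dk}\big).
\end{equation}
This lies in the space $M_2(\Gamma_0(d))$ of holomorphic modular forms of weight 2. For $d=11,14,15,23$ put $\Lambda_d^*=\Lambda_d-d\,C_d$, where $C_d$ is the following cusp form for $\Gamma_0(d)$:
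\begin{gather*}
C_{11}=\eta_1^2\eta_{11}^2,\qquad C_{14}=\eta_1\eta_2\eta_7\eta_{14},\qquad C_{15}=\eta_1\eta_3\eta_5\eta_{15},\\
C_{23}=\frac{\eta_1^3\eta_{23}^3}{\eta_2\eta_{46}}+6\eta_1^2\eta_{23}^2+4\eta_1\eta_2\eta_{23}\eta_{46}+4\eta_2^2\eta_{46}^2=q+3q^2-7q^3-\cdots.
\end{gather*}

The twined genus of $g$ is the weak Jacobi form $\frac{w_g}{12}\phi_{0,1}+f_g\,\phi_{-2,1}$, where $f_g\in M_2(\Gamma_0(N_g))$ is given in Table 1. These forms and their levels are those of \cite{Ch,GHV1,GHV2,EH}; they are collected in this shape in \cite[Table 1]{PZ}. The last column records $\sum_dr_d/d$ for each eta quotient $\prod_d\eta_d^{r_d}$.

\begin{center}
\begin{minipage}{\textwidth}
\centering
\textbf{Table 1.} The forms $f_g$. In the right half, $w_g=0$.

\smallskip
{\footnotesize\renewcommand{\arraystretch}{1.3}
$\begin{array}{c|c|c|l||c|c|l|c}
g&w_g&N_g&f_g&g&N_g&f_g&\sum r_d/d\\ \hline
1A&24&1&0&2B&4&2\eta_1^8/\eta_2^4&6\\
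2A&8&2&16\Lambda_2&3B&9&2\eta_1^6/\eta_3^2&16/3\\
3A&6&3&6\Lambda_3&4A&8&2\eta_2^8/\eta_4^4&3\\
4B&4&4&4(\Lambda_4-\Lambda_2)&4C&16&2\eta_1^4\eta_2^2/\eta_4^2&9/2\\
5A&4&5&2\Lambda_5&6B&36&2\eta_1^2\eta_2^2\eta_3^2/\eta_6^2&10/3\\
6A&2&6&2(\Lambda_6-\Lambda_3-\Lambda_2)&10A&20&2\eta_1^3\eta_2\eta_5/\eta_{10}&18/5\\
7AB&3&7&\Lambda_7&12A&24&2\eta_1^3\eta_4^2\eta_6^3/(\eta_2\eta_3\eta_{12}^2)&3\\
8A&2&8&\Lambda_8-\Lambda_4&12B&144&2\eta_1^4\eta_4\eta_6/(\eta_2\eta_{12})&23/6\\
11A&2&11&\frac25\Lambda^*_{11}&21AB&63&\frac73\eta_1^3\eta_7^3/(\eta_3\eta_{21})&64/21\\
14AB&1&14&\frac13(\Lambda^*_{14}-\Lambda_7-\Lambda_2)&&&\quad{}-\frac13\eta_1^6/\eta_3^2&16/3\\
15AB&1&15&\frac14(\Lambda^*_{15}-\Lambda_5-\Lambda_3)&&&&\\
23AB&1&23&\frac1{11}\Lambda^*_{23}&&&&
\end{array}$}
\end{minipage}
\end{center}

The numbers $H_n(g)$ are the coefficients of the massive $N=4$ characters in the twined genus. When the elliptic variable is set equal to $1/2$, that expansion reads
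\begin{equation}\label{def}
\sum_{n\ge0}H_n(g)\,q^{n-1/8}=\frac{u_g}{\eta^3}-w_g\,\frac{\eta_1}{\eta_2^2}\,S,
\end{equation}
where
\[
u_g=2w_g\Lambda_2-f_g,\qquad S=\frac14+\sum_{k\ge1}\frac{q^{k(k+1)/2}}{1+q^k}.
\]
We take \eqref{def} as the definition of $H_n$. It is the defining relation in \cite[\S2]{Ga}, rewritten with the classical identities $\theta_3^4+\theta_4^4=24\Lambda_2$ and $\theta_3\theta_4=\eta_1^4/\eta_2^2$. It gives $H_0=-2$, and for instance the sequences $-2,90,462,1540,\ldots$ for $1A$ and $-2,-6,14,-28,\ldots$ for $2A$.

Here is the computation mentioned in the introduction. Part (a) was also obtained independently, for $n\le600$, in \cite[\S4]{EH}.

\medskip\noindent\textbf{Initial cases} \cite[\S4]{GHV2}\textbf{.} \textit{Let $1\le n\le500$. Then} (a) \textit{$H_n$ is a character of $G$, and} (b) \textit{each real irreducible character occurs in $H_n$ with even multiplicity.}

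\section{Weak Moonshine I: Integrality}

A \textit{virtual character} is a $\bbZ$-linear combination of characters. We write $\langle\ ,\ \rangle_A$ for the usual inner product of class functions restricted to a subgroup $A$. Two standard theorems are needed.

\begin{itemize}
\item \textit{Brauer's theorem} \cite[\S11.1]{Se}. A class function is a virtual character if its restriction to every elementary subgroup is one. Elementary subgroups are nilpotent.
\item \textit{Sturm's theorem} \cite{St}. Let $f\in M_2(\Gamma_0(N))$ have integer coefficients, and let $m$ be the index of $\Gamma_0(N)$ in $\SL$. A prime which divides the coefficients of $q^n$ for all $n\le m/6$ divides every coefficient.
\end{itemize}

First we replace the $H_n$ by coefficients of modular forms. Let $\vartheta=\eta_1^2/\eta_2=\sum_{k\in\bbZ}(-1)^kq^{k^2}$, and define class functions $a_n$ and a series $R$ by
\[
\sum_{n\ge0}a_n(g)\,q^n=f_g+w_g\Lambda_2,\qquad R=3\Lambda_2-\vartheta^2S.
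\]
Multiplying \eqref{def} by $\eta^3$ gives
\begin{equation}\label{transfer}
\prod_{k\ge1}(1-q^k)^3\,\sum_{n\ge0}H_n(g)\,q^n=w_gR-\sum_{n\ge0}a_n(g)\,q^n.
\end{equation}
Both $3\Lambda_2$ and $S$ lie in $\frac14+\bbZ[[q]]$, and $\vartheta^2\in1+4\bbZ[[q]]$, so $R\in\bbZ[[q]]$. The product on the left is a unit of $\bbZ[[q]]$, and $w$ is a character. Hence, for each $m$, the functions $H_0,\ldots,H_m$ are virtual characters if and only if $a_0,\ldots,a_m$ are.

Call a subgroup $A\le G$ \textit{small} if there is an even integer $N$, divisible by $N_g$ for every $g\in A$, such that $\Gamma_0(N)$ has index at most $288=6\cdot48$.

\medskip\noindent\textbf{Lemma 1.} \textit{Let $\psi$ be a character of a small subgroup $A$, and let $\ell$ be a positive integer. If $\langle a_n,\psi\rangle_A\in\ell\bbZ$ for $0\le n\le48$, then the same holds for all $n$.}

\medskip\noindent\textit{Proof.} The series
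\[
F_\psi=\frac1\ell\sum_{n\ge0}\langle a_n,\psi\rangle_A\,q^n=\frac1{\ell\,|A|}\sum_{g\in A}\overline{\psi(g)}\,(f_g+w_g\Lambda_2)
\]
lies in $M_2(\Gamma_0(N))$. The $a_n(g)$ are rational, so a Galois automorphism $\sigma$, applied to the coefficients, takes $F_\psi$ to $F_{\sigma\psi}$. These two modular forms agree up to $q^{48}$, so they are equal by the valence formula. Thus $F_\psi$ has rational coefficients.

By Table 1 their denominators are bounded; let $D$ be the least common one. A prime dividing $D$ would divide the coefficients of $DF_\psi$ up to $q^{48}$, and hence all of them by Sturm's theorem. This contradicts the minimality of $D$, so $D=1$.\qquad\textbf{QED to Lemma 1}

\medskip\noindent\textbf{Theorem 1.} \textit{All the $H_n$ are virtual characters of $G$.}

\medskip\noindent\textit{Proof.} The exponent of a finite nilpotent group is the order of one of its elements. So the exponent of a nilpotent subgroup $A\le G$ divides a number in the first row below, and Table 1 then supplies the level $N$:
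\[
\begin{array}{c|cccccccc}
\text{exponent divides}&8&10&11&12&14&15&21&23\\ \hline
N&16&20&22&144&28&90&126&46\\
\text{index of }\Gamma_0(N)&24&36&36&288&48&216&288&72
\end{array}
\]
Thus $A$ is small. By part (a) of the initial cases and \eqref{transfer}, $a_0,\ldots,a_{48}$ are virtual characters. Lemma 1 with $\ell=1$ now shows that every $a_n$ restricts to a virtual character of $A$. By Brauer's theorem every $a_n$ is a virtual character of $G$, and by \eqref{transfer} so is every $H_n$.\qquad\textbf{QED to Theorem 1}

\medskip The rest of this section is needed only for Theorem B.

\medskip\noindent\textbf{Theorem 2.} \textit{Every $H_n$ has the form $\chi+\overline\chi$ for a virtual character $\chi$.}

\medskip\noindent\textit{Proof.} Modulo 2 we have $R\equiv\frac14(\vartheta^2-1)+(S-\frac14)$. For $n\ge1$, the coefficient of $q^n$ in each summand has the parity of the number of odd divisors of $n$. For the first summand this is Jacobi's two-square theorem. For the second, expanding $1/(1+q^k)$ gives one term $\pm q^n$ for each factorisation $2n=kl$ with $k<l$ of opposite parity. So $R\in2\bbZ[[q]]$.

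By \eqref{transfer}, it follows that $H_0,\ldots,H_m$ have the required form if and only if $a_0,\ldots,a_m$ do. A real-valued virtual character has this form exactly when its inner product with every real irreducible character $\rho$ is even. So $a_0,\ldots,a_{48}$ have this form by the initial cases, and we must show that $\langle a_n,\rho\rangle_G$ is even for all $n$.

The Witt--Berman theorem over the reals \cite[\S12.6]{Se} says that $1=\sum_im_i\,\mathrm{Ind}_{A_i}^G\psi_i$, with integers $m_i$ and real characters $\psi_i$. Here each $A_i$ has the form $\langle x\rangle\rtimes P$, where $P$ is a $p$-group, $x$ has order prime to $p$, and each element of $P$ centralises or inverts $x$.

Every such subgroup is small. If $P$ centralises $x$, it is nilpotent. Otherwise $p=2$, and $x\ne1$ has odd order and is conjugate to its inverse, so its order is 3, 5 or 11 \cite{Atl}. The exponent then divides $24$, $40$ or $88$, and we may take $N=144$, $80$ or $176$, with indices $288$, $144$ and $288$.

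Since $\psi_i\rho$ is a real character of $A_i$, the number $\langle a_n,\psi_i\rho\rangle_{A_i}$ is even for $n\le48$. By Lemma 1 with $\ell=2$ it is even for all $n$. By Frobenius reciprocity, so is $\langle a_n,\rho\rangle_G=\sum_im_i\langle a_n,\psi_i\rho\rangle_{A_i}$.\qquad\textbf{QED to Theorem 2}

\section{Weak Moonshine II: Positivity}

We need two facts about $u_g$: its order of vanishing at the cusp $0$, and a rough bound valid at every cusp. For $\gamma\in\SL$ with bottom row $(c,c')$, write $j(\gamma,\tau)=c\tau+c'$ and $(f|\gamma)(\tau)=j(\gamma,\tau)^{-2}f(\gamma\tau)$. Put $\widetilde f(\tau)=\tau^{-2}f(-1/\tau)$. Comparing sums of logarithms with integrals gives, for $s>0$,
\begin{equation}\label{prod}
\prod_{k\ge1}(1-e^{-ks})^{-1}\le e^{\pi^2/(6s)},\qquad\prod_{k\ge1}(1+e^{-ks})\le e^{\pi^2/(12s)}.
\end{equation}

The first fact is a known feature of the twined genera (compare \cite{CD}), and it can be read off from Table 1. Recall that $\delta_g$ is $1$ for $g=1$ and $0$ otherwise.

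\medskip\noindent\textbf{Lemma 2.} \textit{As $\Im\tau\to\infty$, we have $\widetilde u_g(\tau)=-2\delta_g+O(|q|^{1/8})$.}

\medskip\noindent\textit{Proof.} From $\eta(-1/\tau)=(-\I\tau)^{1/2}\eta(\tau)$, a weight-2 quotient $f=\prod\eta_d^{r_d}$ has
\begin{equation}\label{etaS}
\widetilde f(\tau)=-\prod_dd^{-r_d/2}\,\eta(\tau/d)^{r_d}.
\end{equation}
This has order $\frac1{24}\sum r_d/d$ in $q$. Every entry in the last column of Table 1 is at least 3, which settles the classes with $w_g=0$.

Each of the forms $f=\Lambda_d$ and $f=C_d$ satisfies $\widetilde f(\tau)=-f(\tau/d)/d$. For $\Lambda_d$ this is the transformation law of $E_2$, and for $C_{11},C_{14},C_{15}$ it is \eqref{etaS}. For $d=23$ it holds for all weight-2 cusp forms, because the quotient of $X_0(23)$ by the Fricke involution has genus zero \cite{Ogg}.

By \eqref{Lambda}, the nonconstant part of $\Lambda_d^*$ is $O(q^2)$ for $d=11,14,15$, and $O(q^3)$ for $d=23$. Since $\frac2{15}$ and $\frac3{23}$ exceed $\frac18$, we obtain
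\[
\widetilde f=-\frac{d-1}{24}+O(|q|^{1/8})\qquad\text{for $f=\Lambda_d$ with $d\le8$, and for $f=\Lambda_d^*$.}
\]
In the left half of Table 1, $f_g$ is a combination of these forms, with coefficients $c_d$ say. So $\widetilde u_g=\frac1{24}\big(\sum c_d(d-1)-2w_g\big)+O(|q|^{1/8})$. The constant is $-2$ for $g=1$, while in each of the other rows $\sum c_d(d-1)=2w_g$.\qquad\textbf{QED to Lemma 2}

\medskip\noindent\textbf{Lemma 3.} \textit{If $g\in G$, $\gamma\in\SL$ and $Y=\Im\tau\ge\sqrt3/2$, then $|(u_g|\gamma)(\tau)|\le10^5e^{4\pi/Y}$.}

\medskip\noindent\textit{Proof.} Given $d$, let $a=\gcd(c,d)$ and write
$\left(\begin{smallmatrix}d&0\\0&1\end{smallmatrix}\right)\gamma=\gamma'\left(\begin{smallmatrix}a&b\\0&d/a\end{smallmatrix}\right)$ with $\gamma'\in\SL$. Then, up to a root of unity,
\begin{equation}\label{etagamma}
\eta(d\gamma\tau)=j(\gamma,\tau)^{1/2}\,(a/d)^{1/2}\,\eta(\tau_d),\qquad\text{where }\tau_d=\frac{a(a\tau+b)}d,\quad\Im\tau_d=\frac{a^2Y}d.
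\end{equation}
So for a weight-2 quotient $f=\prod\eta_d^{r_d}$,
\[
|(f|\gamma)(\tau)|=|q|^{\nu}\prod_d\xi_d^{\,r_d},\qquad\text{where }\xi_d=(a/d)^{1/2}\prod_{k\ge1}\big|1-e^{2\pi\I k\tau_d}\big|
\]
and $\nu$ is the order of $f|\gamma$ in $q$.

Each quotient occurring in $u_g$ is holomorphic at the cusps, so $\nu\ge0$. Indeed, those having a denominator are multiples of some $f_g$, with two exceptions. The square of $\eta_1^3\eta_7^3/(\eta_3\eta_{21})$ is $\frac14f_{3B}(\tau)f_{3B}(7\tau)$, and the first term of $C_{23}$ is $\eta_1\eta_{23}\vartheta(\tau)\vartheta(23\tau)$.

Put $s=2\pi a^2Y/d$. By Euler's pentagonal number theorem, the infinite product in $\xi_d$ is at most $\sum_{k\in\bbZ}e^{-sk^2}\le1+\sqrt{\pi/s}$. By \eqref{prod} it is at least $e^{-\pi^2/(6s)}$. Therefore
\[
d^{-1/2}e^{-\pi d/(12Y)}\le\xi_d\le1+(2Y)^{-1/2}<1.76.
\]
Each of our quotients has at most eight factors in its numerator. The subscripts in its denominator, counted with multiplicity, have product at most $864$ (attained by $12A$) and sum at most $48$ (attained by $23AB$). Hence
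\[
|(f|\gamma)(\tau)|\le1.76^8\sqrt{864}\;e^{4\pi/Y}<2800\,e^{4\pi/Y}.
\]

Next, the logarithmic derivative of \eqref{etagamma} gives $\Lambda_d|\gamma=\frac1{24}\big(a^2E_2(\tau_d)-dE_2(\tau)\big)$. Everywhere in the upper half-plane,
\[
|E_2(z)|\le1+6\sum_{k\ge1}\sinh^{-2}(\pi k\,\Im z)\le1+(\Im z)^{-2}.
\]
So $|(\Lambda_d|\gamma)(\tau)|\le\frac1{12}d^2(1+Y^{-2})<110$ for $d\le23$.

Finally, in $u_g$ the absolute values of the coefficients of the eta quotients add up to less than $32$, and those of the $\Lambda_d$ to at most $48$. Since $32\cdot2800+48\cdot110<10^5$, the lemma follows.\qquad\textbf{QED to Lemma 3}

\medskip\noindent\textbf{Theorem 3.} \textit{Let $n>288$ and $K=\sqrt{8n-1}$. Then for every $g\in G$,}
\[
\Big|H_n(g)-\delta_g\,\frac8K\cosh\frac{\pi K}2\Big|\le1000\,K^2e^{\pi K/4}.
\]

\noindent\textit{Proof.} Note that $K>48$. Put $y=1/(2K)$, and let $L$ be the segment from $-\frac12+\I y$ to $\frac12+\I y$. By \eqref{def},
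\begin{equation}\label{cauchy}
H_n(g)=\int_L\Big(\frac{u_g}{\eta^3}-w_g\frac{\eta_1}{\eta_2^2}S\Big)\,e^{-\pi\I K^2\tau/4}\,d\tau,
\end{equation}
and the exponential has modulus $e^{\pi K/8}$ on $L$. We will show that the bracket differs little from $\delta_g\Psi$, where
\[
\Psi(\tau)=2(-\I\tau)^{-1/2}e^{\pi\I/(4\tau)}.
\]

\smallskip\noindent\textit{The term containing $S$.} On $L$ we have $|q|=r:=e^{-\pi/K}$, so
\[
|S|\le\frac14+\frac r{(1-r)^2}\le\frac14+\frac{K^2}{\pi^2}\le\frac{K^2}9.
\]
By \eqref{prod} with $s=2\pi/K$,
\[
\Big|\frac{\eta_1}{\eta_2^2}\Big|=r^{-1/8}\prod_{k\ge1}\Big|\frac{1-q^{2k-1}}{1-q^{2k}}\Big|\le2r^{-1/8}\prod_{k\ge1}\frac{1+r^{2k}}{1-r^{2k}}\le3e^{\pi K/8}.
\]
As $w_g\le24$, this term contributes at most $8K^2e^{\pi K/4}$ to \eqref{cauchy}.

\smallskip\noindent\textit{The term containing $u_g$.} Put $B=2\cdot10^5e^{\pi K/8}$. We claim that on $L$
\begin{equation}\label{claim}
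\big|u_g/\eta^3-\delta_g\Psi\big|\le\sqrt{2K}\,B.
\end{equation}
Suppose first that $\tau'$ is any point whose imaginary part $Y$ lies in $[\sqrt3/2,K/2]$. Then $|\eta(\tau')|^{-3}\le1.02\,e^{\pi Y/4}$. The convex function $\pi Y/4+4\pi/Y$ is at most $\pi K/8+\pi/6$ at both ends of this interval, and hence throughout it. Since $1.02\,e^{\pi/6}<1.8$, Lemma 3 gives
\begin{equation}\label{strip}
\Big|\frac{(u_g|\gamma)(\tau')}{\eta(\tau')^3}\Big|+2e^{\pi K/8}\le B\qquad\text{for all $\gamma\in\SL$ and }\frac{\sqrt3}2\le\Im\tau'\le\frac K2.
\end{equation}

Now let $\tau\in L$ with $|\tau|\ge1/K$. Then $|j(\gamma,\tau)|\ge1/K$ for every $\gamma\in\SL$: it equals $1$ if $c=0$, is at least $|\tau|$ if $|c|=1$, and is at least $2y$ if $|c|\ge2$. So $\Im\gamma\tau=y/|j(\gamma,\tau)|^2\le K/2$ for every $\gamma$. In particular $\Im(-1/\tau)\le K/2$, whence $|\Psi(\tau)|\le2\sqrt K\,e^{\pi K/8}$. Choose $\gamma$ so that $\tau'=\gamma\tau$ has $\Im\tau'\ge\sqrt3/2$. Then
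\[
\Big|\frac{u_g(\tau)}{\eta(\tau)^3}\Big|=|j(\gamma,\tau)|^{-1/2}\,\Big|\frac{(u_g|\gamma^{-1})(\tau')}{\eta(\tau')^3}\Big|,
\]
and \eqref{claim} follows from \eqref{strip}.

Let instead $\tau\in L$ with $|\tau|\le1/K$. Then $\tau'=-1/\tau$ has $\Im\tau'\ge K/2$, and
\[
\frac{u_g(\tau)}{\eta(\tau)^3}-\delta_g\Psi(\tau)=-(-\I\tau)^{-1/2}\,V(\tau'),\qquad\text{where }V(\tau')=\frac{\widetilde u_g(\tau')}{\eta(\tau')^3}+2\delta_ge^{-\pi\I\tau'/4}.
\]
The function $V$ is holomorphic and has period $8N_g$. By Lemma 2 it is bounded as $\Im\tau'\to\infty$. By \eqref{strip} we have $|V|\le B$ on the line $\Im\tau'=K/2$, so the maximum principle gives $|V|\le B$ above that line as well. As $|\tau|\ge1/(2K)$, this proves \eqref{claim}.

For $K>48$ we have $\sqrt{2K}\,B\le900K^2e^{\pi K/8}$. So replacing $u_g/\eta^3$ by $\delta_g\Psi$ changes \eqref{cauchy} by at most $900K^2e^{\pi K/4}$.

\smallskip\noindent\textit{The main term.} Extend $L$ to a path $L'$ from $-\frac12-\I\infty$ to $\frac12-\I\infty$ by adding the two vertical rays below its endpoints. On these rays $|\tau|\ge\frac12$ and $\Im(-1/\tau)\le4y$, so $|\Psi|\le3$. Their contribution to $\int_{L'}\Psi\,e^{-\pi\I K^2\tau/4}d\tau$ is therefore at most
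\[
6\int_{-\infty}^ye^{\pi K^2t/4}\,dt<e^{\pi K/8}.
\]
The substitution $z=-\I\tau$ turns $L'$ into Hankel's contour, traversed clockwise. Expand $e^{\pi/(4z)}$ in powers of $1/z$, and use Hankel's formula $\frac1{2\pi\I}\int z^{-s}e^{\lambda z}dz=\lambda^{s-1}/\Gamma(s)$ for the anticlockwise contour. This gives
\[
\int_{L'}\Psi(\tau)\,e^{-\pi\I K^2\tau/4}\,d\tau=4\pi\sum_{k\ge0}\frac{(\pi/4)^k\,(\pi K^2/4)^{k-1/2}}{k!\,\Gamma(k+\frac12)}=\frac8K\cosh\frac{\pi K}2.
\]
The three errors add up to less than $1000K^2e^{\pi K/4}$.\qquad\textbf{QED to Theorem 3}

\medskip\noindent\textit{Proof of Theorems A and B.} For $n\le288$, Theorem A is among the initial cases. Let $n>288$, and let $\rho$ be an irreducible character of $G$. The multiplicity $\langle H_n,\rho\rangle_G$ is an integer by Theorem 1. Since $|\rho(g)|\le\rho(1)$, Theorem 3 gives
\begin{equation}\label{final}
\langle H_n,\rho\rangle_G\ge\rho(1)\Big(\frac{4e^{\pi K/2}}{K\,|G|}-1000K^2e^{\pi K/4}\Big).
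\end{equation}
The right side is positive when $e^{\pi K/4}/K^3>250\,|G|$. Now $e^{\pi K/4}/K^3$ is increasing for $K\ge48$ and exceeds $2\cdot10^{11}$ at $K=48$, whereas $250\,|G|<7\cdot10^{10}$. This proves Theorem A.

By Theorem 2, conjugate irreducible characters have equal multiplicities in $H_n$, and real ones have even multiplicities. These multiplicities are nonnegative by Theorem A, which proves Theorem B.\qquad\textbf{QED}

\section{Remarks}

Inequality \eqref{final} shows that every multiplicity tends to infinity with $n$, as was proved in \cite{Ga}. Theorem 3 also shows that $H_n$ is asymptotically a multiple of the regular character, a phenomenon studied in \cite{AB}.

Our constants were chosen for ease of checking, and no attempt was made to lower the threshold 288. The proof of Theorem 3 needs precise information at only one cusp. It would be interesting to know whether the same approach shortens the positivity arguments in \cite{DGO,GM}.

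Like Gannon's proof, this one shows that the representations exist without constructing them. In particular it does not explain why the initial cases hold.

\end{document}
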